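\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\tcp}{\widetilde{\operatorname{cap}}}
\newcommand{\tB}{\widetilde{B}}

\title[Capacity large deviations for random interlacements]{A short proof of the capacity large deviations for random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

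\begin{document}

\begin{abstract}
We give a short proof of two theorems of Li and Zhuang about random interlacements on $\Z^d$, $d\ge3$. The first identifies the exponential cost for the interlacement set to have small capacity in a large box. The second gives the cost, and the resulting entropic repulsion, for two independent interlacements to avoid each other in the box. We use only the formula for the probability that a set is vacant and the fact that every visited vertex lies on an unbounded path. The upper bound is a union bound over the set of vacant mesoscopic boxes, and the rest of the argument is deterministic.
\end{abstract}

\maketitle

\section{Introduction}

Random interlacements, constructed by Sznitman in \cite{S10}, are a Poisson cloud of doubly infinite random walk trajectories on $\Z^d$, $d\geq 3$. Their large deviations in a box of size $N$ typically occur at speed $N^{d-2}$; see \cite{LS15} for occupation times and \cite{S17,NS20} for disconnection. Li and Zhuang \cite{LZ24} found the rate for the capacity of the trace in the box, and deduced the cost for two independent interlacements not to meet there. The purpose of this article is to reprove their results by an elementary argument.

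We first state the results. Let $\I^u$ be the interlacement set at level $u>0$. Write $B(x,r)$ for the closed $l^\infty$-ball in $\Z^d$, and put $\tB=[-1,1]^d\subset\R^d$. The discrete and the Brownian capacity are denoted by $\cp$ and $\tcp$. A subset of $\R^d$ is \emph{nice} if it is a finite, possibly empty, union of closed boxes. For $\lambda\ge0$, set
\begin{equation}\label{eq:f}
f(\lambda)=\inf\big\{\tcp(\tB\setminus A):\ A\text{ nice},\ \tcp(A)\le\lambda\big\}.
\end{equation}

\begin{theorem}[\cite{LZ24}]\label{thm:1}
For all $u>0$ and $\lambda>0$,
\[
\lim_{N\to\infty}\frac1{N^{d-2}}\log\PP\big[\cp(\I^u\cap B(0,N))<\lambda N^{d-2}\big]=-\frac ud f(d\lambda).
\]
\end{theorem}

The statement in \cite{LZ24} is for $\lambda<\frac1d\tcp(\tB)$. For larger $\lambda$ the rate is zero, and the same proof covers both cases.

\begin{theorem}[\cite{LZ24}]\label{thm:2}
Let $\I_1^{u_1}$ and $\I_2^{u_2}$ be independent, and let $\mathcal D_N=\{\I_1^{u_1}\cap\I_2^{u_2}\cap B(0,N)=\emptyset\}$.
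\begin{itemize}
\item[(1)] For all $u_1,u_2>0$,
\[
\lim_{N\to\infty}\frac1{N^{d-2}}\log\PP[\mathcal D_N]=-\frac{\min\{u_1,u_2\}}{d}\,\tcp(\tB).
\]
\item[(2)] For all $u_1>u_2>0$ and $\epsilon>0$,
\[
\lim_{N\to\infty}\PP\big[\cp(\I_2^{u_2}\cap B(0,N))<\epsilon N^{d-2}\,\big|\,\mathcal D_N\big]=1.
\]
\end{itemize}
\end{theorem}

The main difficulty is the upper bound in Theorem~\ref{thm:1}. The proof in \cite{LZ24} follows the coarse-graining of \cite{S15,S17}. It shows that, outside an event of super-exponentially small probability, most mesoscopic boxes either carry little local time or contain a trace that a random walk can hardly miss. This step uses the soft local time coupling of \cite{PT15} and intersection estimates for random walks. The boxes with little local time are then handled by a Laplace transform of local times, together with comparisons of equilibrium measures and of capacities that are uniform over all unions of mesoscopic boxes.

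None of these tools is needed here. We take boxes of size $L$ slightly above $N^{2/d}$, and ask of each box only whether it is visited. Let $K=\I^u\cap B(0,N)$, and let $V$ be the union of the vacant boxes. There are $o(N^{d-2})$ boxes, so a union bound gives
\[
\PP[\cp(V)\ge t]\le e^{-ut+o(N^{d-2})}.
\]
It remains to see that $\cp(V)$ is large when $\cp(K)$ is small. The key observation is that this is true for \emph{every} configuration. A trajectory that visits a box has to leave, and in doing so it puts $L$ points of $K$ next to the box. These points say almost nothing about hitting probabilities at scale $L$, but they are enough to give $K\cup V$ capacity of full order at every macroscopic scale. By a Wiener-type argument, in each small macroscopic cube one of the two sets $K$, $V$ is hit with probability close to one from every starting point. Sorting the cubes accordingly produces a competitor in \eqref{eq:f}.

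Several ingredients come from earlier work. The lower bound, the choice of a scale near $N^{2/d}$ to make the union bound affordable, and the dichotomy between two hitting probabilities are taken from \cite{LZ24}; our Proposition~\ref{prop:split} plays the role of Proposition~4.3 there. The idea of proving continuity of $f$ by deleting a small box is also from \cite{LZ24}, although we find the box by a different, averaging argument. Replacing small obstacles by large ones through a quantitative Wiener criterion is the principle of Sznitman's enlargement of obstacles \cite{S97}; see also \cite{NS20}. That many well-spread small obstacles act like a solid body is the ``crushed ice'' effect \cite{RT75}; see \cite{B25} for its counterpart for sparse interlacements and Bernoulli sets. Following a product of two quantities through the scales is familiar from two-phase problems \cite{ACF84}. What is new is the use of vacant boxes and connectivity, which removes the exceptional event altogether. No result of \cite{LZ24} is assumed.

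Section~\ref{sec:2} collects the classical facts that we use. Section~\ref{sec:3} contains the coarse-graining. In Section~\ref{sec:4} we prove that $f$ is continuous and pass from discrete sets to nice sets. Both theorems are proved in Section~\ref{sec:5}.

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change at each occurrence. Numbered constants keep their values, and any further dependence is indicated.

\section{Notation and classical facts}\label{sec:2}

We begin with the lattice. Let $P_x$ be the law of discrete-time simple random walk $(X_n)$ started at $x$, and let $g$ be its Green function. For a finite set $S\subset\Z^d$, let $|S|$ be its cardinality, $H_S=\inf\{n\ge0:X_n\in S\}$, and $h_S(x)=P_x[H_S<\infty]$. The equilibrium measure $e_S$ is supported on $S$ and has total mass $\cp(S)$. Capacity is monotone and subadditive, $g$ is symmetric, and
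\begin{gather}
c(1+|x-y|_\infty)^{2-d}\le g(x,y)\le C(1+|x-y|_\infty)^{2-d},\label{eq:green}\\
h_S(x)=\sum_y g(x,y)e_S(y);\label{eq:last}
\end{gather}
see \cite[Chapters 4 and 6]{LL10}. Summing \eqref{eq:last} over $x\in S$ gives, for non-empty $S$,
\begin{equation}\label{eq:caplow}
|S|\le\cp(S)\,\max_{y\in S}\sum_{x\in S}g(x,y).
\end{equation}
By \eqref{eq:last} and symmetry, $\sum_x e_{S'}(x)h_S(x)=\sum_y e_S(y)h_{S'}(y)\le\cp(S)$. Hence
\begin{equation}\label{eq:sweep}
\text{if $h_S\ge a$ on a finite set $S'$, then }\cp(S)\ge a\cp(S').
\end{equation}

We turn to the continuum, for which we refer to \cite{PS78,FOT11}. Let $\widetilde g$ be the Green function of standard Brownian motion, and let $\widetilde h_A(x)$ be its probability of hitting $A$ from $x$. We have $g(0,x)\sim d\,\widetilde g(0,x)$ as $|x|_\infty\to\infty$ \cite[Theorem 4.3.1]{LL10}. Brownian capacity is monotone, subadditive and homogeneous of degree $d-2$, and the analogue of \eqref{eq:last} holds. For compact $A$, the Dirichlet principle states that
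\begin{equation}\label{eq:dirichlet}
\tcp(A)=\inf\{\cE(\varphi):\ \varphi\in C_c^\infty(\R^d),\ \varphi\ge1\text{ on }A\},\qquad\text{where }\cE(\varphi)=\tfrac12\int|\nabla\varphi|^2.
\end{equation}

A box in $\R^d$ is closed, parallel to the axes, and has non-empty interior. Such a box is a finite union of cubes, so allowing only cubes gives the same nice sets. If $A$ and $D$ are nice, the closure of $A\setminus D$ is a finite union of boxes whose interiors lie in $A\setminus D$. Brownian motion enters the interior of a box as soon as it hits the box. So this closure is a nice set with the same capacity as $A\setminus D$.

Call a pair $(A,A')$ of nice sets with $A\cup A'=\tB$ a \emph{splitting}. Then
\begin{equation}\label{eq:f2}
f(\lambda)=\inf\{\tcp(A'):\ (A,A')\text{ is a splitting},\ \tcp(A)\le\lambda\}.
\end{equation}
Indeed, ``$\le$'' holds because $A'\supset\tB\setminus A$. For the converse, given a nice set $A$, let $A'$ be the closure of $\tB\setminus A$, and then replace $A$ by the closure of $\tB\setminus A'$, which is a subset of $A$.

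For $A\subset\R^d$ we write $A_N=NA\cap\Z^d$, so that $\tB_N=B(0,N)$. The next lemma is classical (compare \cite[Lemma 2.2]{BD93}), and we recall why it holds.

\begin{lemma}\label{lem:scaling}
For every nice set $A$, $\ \lim_{N\to\infty}N^{2-d}\cp(A_N)=\frac1d\tcp(A)$.
\end{lemma}

\begin{proof}
For fixed $z\in\Z^d\setminus A$, Donsker's theorem gives $h_{A_N}(Nz)\to\widetilde h_A(z)$. Here we use that Brownian motion enters the interior of $A$ upon hitting $A$, and that for both rescaled processes the probability of returning to $A$ from distance $\rho$ is $O(\rho^{2-d})$, uniformly in $N$. On the other hand, by \eqref{eq:last} and its Brownian analogue,
\[
h_{A_N}(Nz)=(1+o(1))\,d\,\widetilde g(0,z)N^{2-d}\cp(A_N),\qquad
\widetilde h_A(z)=(1+o(1))\,\widetilde g(0,z)\,\tcp(A)
\]
as $|z|_\infty\to\infty$, uniformly in $N$. Let $N\to\infty$ and then $|z|_\infty\to\infty$.
\end{proof}

Finally, we need two properties of random interlacements. Both are immediate from the construction in \cite{S10}.
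\begin{itemize}
\item[(I1)] For every finite $S\subset\Z^d$, $\ \PP[\I^u\cap S=\emptyset]=e^{-u\cp(S)}$.
\item[(I2)] Every vertex of $\I^u$ lies on an unbounded nearest-neighbor path contained in $\I^u$.
\end{itemize}

\section{Coarse-graining by vacant boxes}\label{sec:3}

In this section we introduce the set of vacant boxes and show that, together with the trace, it has large capacity near every point of $B(0,N)$. For large $N$, let
\[
L=\lfloor N^{2/d}\log N\rfloor,\qquad \cZ=\{z\in5L\Z^d:\ B(z,2L)\subset B(0,N)\}.
\]
Since $2/d<1$, this choice satisfies
\begin{equation}\label{eq:scales}
|\cZ|=o(N^{d-2}),\qquad L=o(N/\log N),\qquad L^{d-1+2/d}=o\big((N/\log N)^2\big).
\end{equation}
We say that $F\subset\Z^d$ is \emph{dense} if $|F\cap B(z,2L)|\ge L$ for every $z\in\cZ$. Define
\begin{equation}\label{eq:KV}
K=\I^u\cap B(0,N),\qquad V=\bigcup_{z\in\cZ:\ B(z,L)\cap\I^u=\emptyset}B(z,L).
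\end{equation}
The following lemma is all that the upper bounds require from the model.

\begin{lemma}\label{lem:RI}
The set $K\cup V$ is always dense, and $\EE\big[e^{u\cp(V)}\big]\le2^{|\cZ|}$.
\end{lemma}

\begin{proof}
Let $z\in\cZ$. If $B(z,L)$ is vacant, it is contained in $V$, and it has more than $L$ points. Otherwise, by (I2), $\I^u$ meets each of the $L$ spheres $\{y:|y-z|_\infty=j\}$, $L<j\le2L$. These spheres lie in $B(0,N)$, so $|K\cap B(z,2L)|\ge L$.

The set $V$ takes at most $2^{|\cZ|}$ values $S$. For each of them, (I1) gives $\PP[V=S]\le\PP[\I^u\cap S=\emptyset]=e^{-u\cp(S)}$. Multiply by $e^{u\cp(S)}$ and sum over $S$.
\end{proof}

\begin{lemma}\label{lem:dense}
There is $c_1>0$ such that, for all large $N$, every dense set $F$, every $x\in B(0,N)$ and every integer $r\in[N/\log N,N]$,
\[
\cp(F\cap B(x,r))\ge c_1r^{d-2}.
\]
\end{lemma}

\begin{proof}
The set $B(x,r)\cap B(0,N)$ contains a cube of side $r$. Since $L=o(r)$, there are at least $c(r/L)^d$ points $z\in\cZ$ with $B(z,2L)\subset B(x,r)$. Choose exactly $L$ points of $F$ in each of these disjoint boxes, and let $S$ be the set of chosen points. Thus $|S|\ge cL^{1-d}r^d$.

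Fix $y\in S$, say $y\in B(z,2L)$. We bound $\sum_{w\in S}g(w,y)$ using \eqref{eq:green}. Among the $L$ chosen points in $B(z,2L)$, those within distance $L^{1/d}$ of $y$ contribute at most $CL^{2/d}$ in total, and each of the others contributes at most $CL^{2/d-1}$. For $k\ge1$, there are at most $Ck^{d-1}$ points $z'\in\cZ$ with $|z'-z|_\infty=5kL$, and each box $B(z',2L)$ is at distance at least $kL$ from $y$. Therefore
\begin{equation}\label{eq:sum}
\sum_{w\in S}g(w,y)\le CL^{2/d}+C\sum_{1\le k\le r/L}k^{d-1}\,L\,(kL)^{2-d}\le CL^{2/d}+CL^{1-d}r^2\le CL^{1-d}r^2,
\end{equation}
where the last step uses \eqref{eq:scales}. Now \eqref{eq:caplow} gives $\cp(S)\ge cr^{d-2}$.
\end{proof}

\section{Continuity of $f$ and comparison of capacities}\label{sec:4}

This section is deterministic. We start with the function $f$, which is clearly non-increasing.

\begin{proposition}\label{prop:cont}
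The function $f$ is continuous on $(0,\infty)$.
\end{proposition}

\begin{proof}
By monotonicity, it suffices to find, for each $\Delta>0$, some $\gamma=\gamma(\Delta)\in(0,1)$ such that
\begin{equation}\label{eq:cont}
f(\gamma\lambda)\le f(\lambda)+\Delta\qquad\text{for all }\lambda>0.
\end{equation}
Take boxes $E_1,\dots,E_n$ of capacity at most $\Delta$ whose interiors cover $\tB$, and put $E_0=\emptyset$. Take a smooth partition of unity $\chi_0+\dots+\chi_n=1$ on $\R^d$ such that $\chi_0$ vanishes on $\tB$ and $\chi_i$ is supported in $E_i$ for $i\ge1$. All the gradients $\nabla\chi_i$ are bounded and compactly supported. By the H\"older and Sobolev inequalities, there is thus $M=M(\Delta)\ge1$ with
\[
\sum_{i=0}^n\cE(\chi_i\varphi)\le\sum_{i=0}^n\int\big(\chi_i^2|\nabla\varphi|^2+\varphi^2|\nabla\chi_i|^2\big)\le M\cE(\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\R^d).
\]

Let $(A,A')$ be a splitting with $\tcp(A)\le\lambda$, and let $D_i$ be the closure of $A\setminus E_i$. This is a nice set on which $\chi_i$ vanishes. If $\varphi\in C_c^\infty(\R^d)$ and $\varphi\ge1$ on $A$, then $\varphi-\chi_i\varphi/M\ge1$ on $D_i$. Using \eqref{eq:dirichlet}, expanding the squares and recalling that $\sum_i\chi_i\varphi=\varphi$, we get
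\[
\sum_{i=0}^n\tcp(D_i)\le\Big(n+1-\frac2M\Big)\cE(\varphi)+\frac1{M^2}\sum_{i=0}^n\cE(\chi_i\varphi)\le\Big(n+1-\frac1M\Big)\cE(\varphi).
\]
Taking the infimum over $\varphi$, we find an $i$ with $\tcp(D_i)\le\gamma\lambda$, where $\gamma=1-\frac1{(n+1)M}$. Since $\tB\setminus D_i\subset A'\cup E_i$, it follows that $f(\gamma\lambda)\le\tcp(A')+\Delta$. By \eqref{eq:f2}, this proves \eqref{eq:cont}.
\end{proof}

The next proposition turns two discrete sets with dense union into a splitting, with almost no increase in either capacity.

\begin{proposition}\label{prop:split}
Let $\theta\in(0,1)$ and $N\ge N_0(\theta)$. For any finite sets $S_1,S_2\subset\Z^d$ such that $S_1\cup S_2$ is dense, there is a splitting $(A^1,A^2)$ with
\[
\cp(S_i)\ge\frac\theta d\,\tcp(A^i)\,N^{d-2},\qquad i=1,2.
\]
\end{proposition}

\begin{proof}
Fix $x\in B(0,N)$ and put $q_i(r)=\max_{y\in B(x,r)}P_y[H_{S_i}=\infty]$, which is non-decreasing in $r$. We claim that there are an integer $R\ge2$ and a constant $c_2\in(0,1)$, depending only on $d$, such that
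\begin{equation}\label{eq:contract}
q_1(r)q_2(r)\le(1-c_2)\,q_1(Rr)q_2(Rr)\qquad\text{for all integers }r\in[N/\log N,N].
\end{equation}
By Lemma~\ref{lem:dense} and subadditivity, there is an $i$ for which $S=S_i\cap B(x,r)$ has $\cp(S)\ge\frac{c_1}2r^{d-2}$. Let $T$ be the first time that $|X_n-x|_\infty=Rr$. For $y\in B(x,r)$, the strong Markov property, \eqref{eq:green} and \eqref{eq:last} give
\[
P_y[H_S<T]\ge h_S(y)-\max_{|w-x|_\infty=Rr}h_S(w)\ge\big(c-C(R-1)^{2-d}\big)\,r^{2-d}\cp(S)\ge c_2,
\]
once $R$ is fixed large enough. Applying the strong Markov property at $T$ again, we obtain $q_i(r)\le(1-c_2)q_i(Rr)$. The other factor in \eqref{eq:contract} is monotone in $r$, so the claim follows.

Choose $J=J(\theta)$ with $(1-c_2)^J\le(1-\sqrt\theta)^2$, and put $m=R^J$ and $r_0=\lfloor N/m\rfloor$. For large $N$ we have $r_0\ge N/\log N$, so \eqref{eq:contract} applies to $r=r_0,Rr_0,\dots,R^{J-1}r_0$. This yields $q_1(r_0)q_2(r_0)\le(1-\sqrt\theta)^2$. Hence
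\begin{equation}\label{eq:dichotomy}
\text{for each $x\in B(0,N)$ there is $i\in\{1,2\}$ such that $h_{S_i}\ge\sqrt\theta$ on all of $B(x,r_0)$.}
\end{equation}

Now cut $\tB$ into $(2m)^d$ closed cubes $Q$ of side $1/m$. Each $Q_N$ is contained in $B(x,r_0)$ for any of its points $x$. By \eqref{eq:dichotomy}, we can give each $Q$ a label $i$ such that $h_{S_i}\ge\sqrt\theta$ on $Q_N$. Let $A^i$ be the union of the cubes with label $i$. Then $(A^1,A^2)$ is a splitting, and $\cp(S_i)\ge\sqrt\theta\cp(A^i_N)$ by \eqref{eq:sweep}.

Finally, $A^i$ belongs to a finite family of nice sets that depends only on $\theta$ and $d$. So, for $N\ge N_0(\theta)$, Lemma~\ref{lem:scaling} gives $\cp(A_N)\ge\frac{\sqrt\theta}d\tcp(A)N^{d-2}$ for all members $A$ of this family at once. This completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:1} and \ref{thm:2}}\label{sec:5}

Let $K$ and $V$ be as in \eqref{eq:KV}. We treat the lower bound first.

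\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:1}]
Let $\alpha>f(d\lambda)$. By Proposition~\ref{prop:cont} and \eqref{eq:f2}, there is a splitting $(A,A')$ with $\tcp(A)<d\lambda$ and $\tcp(A')<\alpha$. For large $N$, Lemma~\ref{lem:scaling} gives $\cp(A_N)<\lambda N^{d-2}$ and $\cp(A'_N)<\frac\alpha dN^{d-2}$. If $\I^u$ avoids $A'_N$, then $K\subset A_N$. So, by (I1),
\[
\PP\big[\cp(K)<\lambda N^{d-2}\big]\ge e^{-u\cp(A'_N)}\ge\exp\Big(-\frac{u\alpha}dN^{d-2}\Big).
\]
Let $N\to\infty$ and then $\alpha\downarrow f(d\lambda)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:1}]
Fix $\theta\in(0,1)$ and let $N\ge N_0(\theta)$. By Lemma~\ref{lem:RI}, Proposition~\ref{prop:split} applies with $S_1=K$ and $S_2=V$. If $\cp(K)<\lambda N^{d-2}$, the resulting splitting has $\tcp(A^1)\le d\lambda/\theta$. Hence $\tcp(A^2)\ge f(d\lambda/\theta)$ by \eqref{eq:f2}, and so
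\[
\cp(V)\ge\frac\theta d\,f(d\lambda/\theta)\,N^{d-2}.
\]
Markov's inequality and Lemma~\ref{lem:RI} now give
\[
\PP\big[\cp(K)<\lambda N^{d-2}\big]\le2^{|\cZ|}\exp\Big(-\frac{u\theta}d\,f(d\lambda/\theta)\,N^{d-2}\Big).
\]
Since $|\cZ|=o(N^{d-2})$, we conclude by letting $N\to\infty$ and then $\theta\uparrow1$, using Proposition~\ref{prop:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By symmetry we may assume $u_1\ge u_2$. Define $K$ and $V$ from $\I_2^{u_2}$, and put $\kappa=\frac1d\tcp(\tB)$. By (I1) and Lemma~\ref{lem:scaling},
\begin{equation}\label{eq:Dlow}
\PP[\mathcal D_N]\ge\PP[K=\emptyset]=\exp\big(-(u_2\kappa+o(1))N^{d-2}\big).
\end{equation}
Fix $\theta\in(0,1)$ and $a\ge0$. For large $N$, Lemma~\ref{lem:RI}, Proposition~\ref{prop:split} and the subadditivity of $\tcp$ give $\cp(K)+\cp(V)\ge\theta\kappa N^{d-2}$. On the event $\{\cp(K)\ge aN^{d-2}\}$ we therefore have
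\[
u_1\cp(K)\ge\big((u_1-u_2)a+u_2\theta\kappa\big)N^{d-2}-u_2\cp(V).
\]
By (I1) and independence, $\PP[\mathcal D_N\mid\I_2^{u_2}]=e^{-u_1\cp(K)}$. So Lemma~\ref{lem:RI} yields
\begin{equation}\label{eq:Dup}
\PP\big[\mathcal D_N,\ \cp(K)\ge aN^{d-2}\big]\le2^{|\cZ|}\exp\Big(-\big((u_1-u_2)a+u_2\theta\kappa\big)N^{d-2}\Big).
\end{equation}
For (1), take $a=0$, let $N\to\infty$ and then $\theta\uparrow1$, and compare with \eqref{eq:Dlow}. For (2), take $a=\epsilon$ and choose $\theta$ with $u_2(1-\theta)\kappa<(u_1-u_2)\epsilon$. The ratio of the left-hand sides of \eqref{eq:Dup} and \eqref{eq:Dlow} then tends to zero.
\end{proof}

\begin{remark}
1) The union bound allows only $o(N^{d-2})$ boxes, and a set with one point in each box would have capacity $o(N^{d-2})$. This is why (I2) is needed: it supplies $L$ points per box, which makes the first term in \eqref{eq:sum} negligible.

2) We do not address the statements about local times that are announced, without full proofs, in the final remark of \cite{LZ24}.
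\end{remark}

\end{document}
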